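# Double boxes with arbitrary weights and the rank 2 vertex conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generating function of double-box configurations is $M(q)^2M_{a,b,c}(q)$. We compute it with an independent variable for every face of the hexagonal lattice. We show that the same formula holds when each configuration carries its virtual Donaldson–Thomas weight, which proves Conjecture C of Gholampour, Kool and Young. We also compute the K-theoretic virtual series with no Calabi–Yau specialization. All three results follow from identities valid in every rank.

## 1. Introduction

### 1.1 Known results

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$ and put $\mathbf 1=(1,1,1)$. A *plane partition based at* $v$ is a finite order ideal of $v+\mathbb N^3$. Fix $a,b,c\in\mathbb N$ and set
$$u=(a,b,c),\quad w_1=(0,b,c),\quad w_2=(a,0,c),\quad w_3=(a,b,0).$$

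Consider triples of plane partitions based at $w_1,w_2,w_3$ such that no box of $u+\mathbb N^3$ lies in exactly one of the three. A *double-box configuration* $\eta$ is a class of such triples with the same multiset of boxes. Put $h_\eta(v)=0,1,1,2$ according as $v$ lies in $0,1,2,3$ of the partitions, and $|\eta|=\sum_v h_\eta(v)$. A box lying in exactly two partitions is *moveable* if this pair depends on the representative. Let $m(\eta)$ be the number of face-connected components of moveable boxes.

The main theorem of Benko and Young [BY] is
$$\sum_\eta 2^{m(\eta)}q^{|\eta|}=M(q)^2M_{a,b,c}(q).\tag{1}$$
Here $M(q)$ counts all plane partitions, and $M_{a,b,c}(q)$ counts those contained in $\mathbb B=[0,a)\times[0,b)\times[0,c)$.

Gholampour and Kool proved (1) geometrically [GK1]. They then extended it, still in the single variable $q$, to Euler characteristics of Quot schemes of all torsion-free sheaves of homological dimension at most one on smooth projective threefolds [GK2].

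Double-box configurations index the torus-fixed components of the Quot schemes of a rank 2 reflexive sheaf on $\mathbb C^3$. Gholampour, Kool and Young [GKY, Definition 6.6] attach to each a virtual weight $\mathsf w(\eta)\in\mathbb Q(s_1,s_2,s_3)$, recalled in §2. Write
$$\sigma=s_1+s_2+s_3,\qquad \mathrm{DT}(\eta)=\mathsf w(\eta)|_{\sigma=0}.$$
In general $\mathrm{DT}(\eta)\ne2^{m(\eta)}$, and it can even vanish. Their **Conjecture C** asserts that nevertheless
$$\sum_\eta \mathrm{DT}(\eta)\,q^{|\eta|}=M(q)^2M_{a,b,c}(q).\tag{2}$$
They derive (2) from two further conjectures about the fixed loci of the Calabi–Yau torus. I know of no unconditional proof.

More is known in rank one and for free sheaves. In rank one there are coloured [Lin] and K-theoretic [KLT] DT/PT vertex correspondences. The K-theoretic series of a free sheaf was computed in [Ok, FMR].

### 1.2 New results

The faces of the hexagonal lattice are indexed by $\Lambda=\mathbb Z^3/\mathbb Z\mathbf 1$. Take independent variables $y_v$ for $v\in\Lambda$, and write $y^h=\prod_v y_v^{h(v)}$. Define
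$$Z_v=\sum_{\pi\text{ based at }v}\ \prod_{v'\in\pi}y_{v'},\qquad \hat y_v=y_v\prod_{k=1}^3\frac{Z_{v+e_k}}{Z_{v-e_k}}.$$

**Theorem 1.** *For all $a,b,c\in\mathbb N$,*
$$\sum_\eta 2^{m(\eta)}y^{h_\eta}\;=\;\sum_\eta \mathrm{DT}(\eta)\,y^{h_\eta}\;=\;\frac{Z_{w_1}Z_{w_2}Z_{w_3}}{Z_u}\sum_{\pi\subseteq\mathbb B}\ \prod_{v\in\pi}\hat y_{u-v},$$
*where $\pi$ runs over plane partitions based at $0$.*

Setting every $y_v=q$ gives $Z_v=M(q)$ and $\hat y_v=q$. This recovers (1) and proves (2). For general weights the change of variables is nontrivial. For example, when $a=b=c=1$ the series equals
$$\frac{Z_{-e_1}Z_{-e_2}Z_{-e_3}+y_0Z_{e_1}Z_{e_2}Z_{e_3}}{Z_0}.$$

Next we remove the Calabi–Yau specialization. Put $\kappa=t_1t_2t_3$, $[x]=x^{1/2}-x^{-1/2}$, and
$$\Theta=\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3]},\qquad \operatorname{Exp}f(t,q)=\exp\sum_{n\ge1}\frac{f(t^n,q^n)}n.$$
A bar denotes the dual, so $\bar t_k=t_k^{-1}$. For a plane partition $\pi$ with character $Q_\pi=\sum_{v\in\pi}t^v$, let
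$$\mathsf V_\pi=Q_\pi-\kappa^{-1}\bar Q_\pi+\kappa^{-1}(1-t_1)(1-t_2)(1-t_3)Q_\pi\bar Q_\pi .$$
For a Laurent polynomial without constant term, put $\hat a(\sum n_vt^v)=\prod[t^v]^{-n_v}$. Let $\mathsf k(\eta)$ be the K-theoretic version of $\mathsf w(\eta)$, defined in §2.

**Theorem 2.** *With $(\mu_1,\mu_2,\mu_3)=(ae_1,be_2,ce_3)$,*
$$\sum_\eta\mathsf k(\eta)q^{|\eta|}=\operatorname{Exp}\left(\frac{-\Theta\,(\kappa^{1/2}+\kappa^{-1/2})\,q}{(1-\kappa q)(1-\kappa^{-1}q)}\right)\sum_{\pi\subseteq\mathbb B}q^{|\pi|}\,\hat a(\mathsf V_\pi)\prod_{v\in\pi}\prod_{k=1}^3\frac{[t^{\mu_k-v}]}{[\kappa\, t^{v-\mu_k}]}.$$

Both theorems follow from Theorem 3 below. Its first part extends the toric case of [GK2] to arbitrary face weights and to all finitely generated graded modules. The proofs are geometric rather than bijective. The conjecture of [GKY] for configurations with legs is not treated.

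**Sources of the method.** The two stratifications in §4 are standard in motivic wall-crossing [Mo, DR], and working over the affine quotient follows [MR]. The Hall algebra argument in §5 follows [Na, Br]. Substitutions like $y\mapsto\hat y$ occur for F-polynomials of finite-dimensional modules in cluster theory [Na, Fei]. A contour-integral wall-crossing formula related to Theorem 3(iii) appears in [KN, Theorem 3.20]; it is not used here.

## 2. Presentations and their weights

Grade $A=\mathbb C[x_1,x_2,x_3]$ by $\deg x_k=e_k$, and let $P_v$ be the free module with one generator in degree $v$. A *presentation* is a degree-preserving map
$$\phi=(\phi_{ij}):\bigoplus_{j=1}^{r_1}P_{u_j}\longrightarrow\bigoplus_{i=1}^{r_0}P_{w_i}.$$
Until §6 the degrees $u_j,w_i$ are arbitrary. Put $F=\operatorname{coker}\phi$ and $r=r_0-r_1$. Let $\phi^\dagger:\bigoplus P_{-w_i}\to\bigoplus P_{-u_j}$ be the transpose, with cokernel $F^\dagger$.

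For finitely supported $h:\mathbb Z^3\to\mathbb N$, put $|h|=\sum_vh(v)$. Let $C_h$ be the projective scheme of graded quotients of $F$ with Hilbert function $h$.

Call $\phi$ *nonresonant* if $u_j-\mathbf 1\notin w_i+\mathbb N^3$ for all $i,j$. This condition is preserved by transposition. We assume it whenever virtual weights are discussed.

### 2.1 Quiver varieties

Let $\Gamma$ be a quotient group of $\Lambda$. Let $V$ be a finite-dimensional $\Gamma$-graded vector space with dimension vector $d$. Put
$$G_d=\prod_vGL(V_v),\qquad R_d=\bigoplus_{v,k}\operatorname{Hom}(V_v,V_{v+e_k}),\qquad \tilde R_d=R_d\oplus\bigoplus_iV_{w_i}\oplus\bigoplus_jV_{u_j}^*.$$
Write points of $\tilde R_d$ as $(B_k,I_i,J_j)$. The $B_k$ need not commute. Define two open subsets:

- $\tilde R_d^+$, where the $I_i$ generate $V$ under the $B_k$;
- $\tilde R_d^-$, where no nonzero $B$-invariant graded subspace is killed by all $J_j$.

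The group $G_d$ acts freely on both. By [Ki], the quotients $\mathcal M_d^\pm$ are smooth, and are projective over $X_d=\tilde R_d/\!/G_d$. Put also $X_d^0=R_d/\!/G_d$. When $\Gamma=0$ we write $n$ for $d$; then $\mathcal M_n^\pm$ has dimension $2n^2+(r_0+r_1)n$.

The torus $T=(\mathbb C^*)^3$ acts by
$$t\cdot(B_k,I_i,J_j)=(t_k^{-1}B_k,\ t^{-w_i}I_i,\ \kappa^{-1}t^{u_j}J_j).$$
Transposing all the maps gives
$$\mathcal M_d^-(\phi)\cong\mathcal M^+_{d^\dagger}(\phi^\dagger),\qquad d^\dagger_v=d_{-v}.\tag{3}$$
This isomorphism is $T$-equivariant, since before taking quotients the two actions differ by the scalar $\kappa\in G_d$.

A fixed point of $\mathcal M_d^+$ determines a $\mathbb Z^3$-grading $V=\bigoplus Q_v$ refining the $\Gamma$-grading. In it $B_k$ has degree $e_k$, the vector $I_i$ lies in $Q_{w_i}$, and $J_j$ is supported on $Q_{u_j-\mathbf 1}$. Since the $I_i$ generate $V$, nonresonance gives $Q_{u_j-\mathbf 1}=0$. So $J=0$ on the fixed locus.

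The fixed locus is therefore the disjoint union, over those $h$ that push forward to $d$, of the moduli spaces $N_h$ of generating graded data $(B,I)$ with Hilbert function $h$. Each $N_h$ is smooth and projective, and does not depend on $\Gamma$.

### 2.2 Virtual weights

On $N_h$ let $Q=\sum_v t^vQ_v$ be the tautological class. Put $W=\sum_i t^{w_i}$ and $U=\sum_j t^{u_j}$. For $n=|h|$, the tangent bundle of $\mathcal M_n^+$ restricts to
$$\mathsf T=\bar WQ+\kappa^{-1}U\bar Q+(t_1^{-1}+t_2^{-1}+t_3^{-1}-1)Q\bar Q.$$
Set $\mathsf V=\mathsf T-\kappa^{-1}\bar{\mathsf T}$. Expanding gives
$$\mathsf V=(\bar W-\bar U)Q-\kappa^{-1}(W-U)\bar Q+\kappa^{-1}(1-t_1)(1-t_2)(1-t_3)Q\bar Q.\tag{4}$$

The superscripts "fix" and "mov" denote the parts of zero and nonzero $T$-weight. Let $\operatorname{eu}$ be the equivariant Euler class, with $s_k=c_1(t_k)$. Put $\lambda_z=\sum_p z^p\wedge^p$ and $\nu=-\kappa^{1/2}$. Define
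$$\mathsf w(h)=\int_{N_h}\frac{\operatorname{eu}(\kappa^{-1}\bar{\mathsf T})}{\operatorname{eu}(\mathsf T^{\rm mov})},\qquad \mathsf k(h)=\nu^{\operatorname{rk}\mathsf T}\,\chi\left(N_h,\frac{\lambda_{-1}(\kappa^{-1}\bar{\mathsf T})}{\lambda_{-1}(\bar{\mathsf T}^{\rm mov})}\right).$$
The next lemma shows that these are the usual virtual localization weights of $C_h$.

**Lemma 2.1.** *If $C_h$ is empty, both weights vanish. If $C_h$ is smooth, then $TC_h-\mathsf V^{\rm fix}$ is the class of a vector bundle $\mathrm{Ob}$ on $C_h$, and*
$$\mathsf w(h)=\int_{C_h}\frac{\operatorname{eu}(\mathrm{Ob})}{\operatorname{eu}(\mathsf V^{\rm mov})},\qquad \mathsf k(h)=\chi\left(C_h,\frac{\lambda_{-1}(\mathrm{Ob}^*)\,(\det\mathsf V)^{-1/2}}{\lambda_{-1}(\bar{\mathsf V}^{\rm mov})}\right),\tag{5}$$
*where $(\det\mathsf V)^{-1/2}=\kappa^{-\operatorname{rk}\mathsf T/2}\det\bar{\mathsf T}$.*

*Proof.* Choose an ordering of the factors in each monomial $\phi_{ij}$. The function
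$$f=\operatorname{tr}\big(B_1[B_2,B_3]\big)+\sum_{i,j}J_j\phi_{ij}(B)I_i$$
on $\mathcal M_n^+$ satisfies $f(t\cdot x)=\kappa^{-1}f(x)$. So $df$, restricted to $N_h$, is a section of the vector bundle $E=(\kappa^{-1}\bar{\mathsf T})^{\rm fix}$.

As $J=0$ on $N_h$, the zero scheme of this section is given by $[B_k,B_l]=0$ and $\sum_i\phi_{ij}(B)I_i=0$. It is therefore $C_h$. If it is empty, then $\operatorname{eu}(E)$ and $\lambda_{-1}(E)$ vanish, and so do the weights.

If it is smooth, the excess bundle $\mathrm{Ob}=E|_{C_h}/N_{C_h/N_h}$ has class $E-TN_h+TC_h=TC_h-\mathsf V^{\rm fix}$. By the excess intersection formula, $\operatorname{eu}(E)$ and $\lambda_{-1}(E^*)$ are the pushforwards of $\operatorname{eu}(\mathrm{Ob})$ and $\lambda_{-1}(\mathrm{Ob}^*)$. This gives (5), using
$$\nu^{\operatorname{rk}\mathsf T}\lambda_{-1}(\kappa^{-1}\bar{\mathsf T})=(\det\mathsf V)^{-1/2}\lambda_{-1}(\kappa\mathsf T).\qquad\blacksquare$$

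Suppose $\phi$ is injective, and let $F'\subset F$ be the universal kernel over $C_h$. Then (4) is the class of $R\!\operatorname{Hom}(F,F)-R\!\operatorname{Hom}(F',F')$. So for $F$ reflexive of rank 2, the first formula in (5) is the vertex measure of [GKY].

For $\phi=(0\to A)$, the nonempty $C_h$ are reduced points indexed by plane partitions, and $\mathsf V=\mathsf V_\pi$. We use two published facts about this case.

**(R1)** [MNOP, §4]. The character $\mathsf V_\pi$ has no constant term, and $1/\operatorname{eu}(\mathsf V_\pi)$ equals $(-1)^{|\pi|}$ at $\sigma=0$.

**(R2)** Nekrasov's formula, proved in [Ok, §3]. The series $K_A(q)=\sum_\pi\hat a(\mathsf V_\pi)q^{|\pi|}$ satisfies
$$K_A(-q)=\operatorname{Exp}\left(\frac{-\Theta\,q}{(1-\kappa^{1/2}q)(1-\kappa^{-1/2}q)}\right).$$

### 2.3 The general theorem

Define
$$Z_\phi=\sum_h\chi_{\rm top}(C_h)\,y^h,\qquad Z^{\rm vir}_\phi=\sum_h(-1)^{r|h|}\,\mathsf w(h)|_{\sigma=0}\ y^h,\qquad K_\phi(q)=\sum_h\mathsf k(h)\,q^{|h|}.$$
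The specialization $\sigma=0$ exists by Lemma 3.2.

**Theorem 3.**

(i) *For every presentation $\phi$,*
$$Z_\phi=\frac{\prod_iZ_{w_i}}{\prod_jZ_{u_j}}\cdot\Big(Z_{\phi^\dagger}\big|_{y_v\mapsto\hat y_{-v}}\Big).$$

(ii) *If $\phi$ is nonresonant, the same identity relates $Z^{\rm vir}_\phi$ and $Z^{\rm vir}_{\phi^\dagger}$.*

(iii) *If $\phi$ is nonresonant and $r\ge0$, then*
$$K_\phi(q)=K_{\phi^\dagger}(q)\prod_{i=1}^rK_A(\nu^{\,r+1-2i}q).$$

## 3. An additive equivariant genus

Call an affine $T$-variety $X$ *admissible* if its coordinate ring is generated by eigenfunctions of nonzero weight. It then has at most one fixed point.

Let $Y$ be a smooth quasi-projective $T$-variety with a proper equivariant map to an admissible $X$. Then $Y^T$ is projective. For an indeterminate $L$, put
$$\gamma(Y)=\chi\left(Y^T,\frac{\lambda_{-L}(\Omega_Y)|_{Y^T}}{\lambda_{-1}(N^*_{Y^T/Y})}\right)\in\mathbb Q(t_1,t_2,t_3)[L].$$

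**Lemma 3.1.** *This extends to an invariant $\gamma(Y/X)$ of arbitrary quasi-projective $T$-varieties $Y$ over admissible $X$, with the following properties.*

1. *It is additive over invariant stratifications of $Y$.*
2. *If $X\to X'$ is a finite equivariant map of admissible varieties, then $\gamma(Y/X)=\gamma(Y/X')$.*
3. *$\gamma(Y\times Y'/X\times X')=\gamma(Y/X)\,\gamma(Y'/X')$.*
4. *Replacing $Y$ by an equivariant vector bundle of rank $p$ over it multiplies $\gamma$ by $L^p$. Replacing $Y$ by an equivariant principal $G_d$-bundle multiplies $\gamma$ by $[G_d]=\prod_v\prod_{i=0}^{d_v-1}(L^{d_v}-L^i)$.*

*Proof.* We use the equivariant motivic Chern class [FRW], [AMSS, §4]. For a smooth quasi-projective $T$-variety $\mathbb V$, it is an additive map $\mathrm{MC}$ from $T$-varieties over $\mathbb V$ to $K_T(\mathbb V)[L]$. If $Y$ is smooth and $p:Y\to\mathbb V$ is proper, then $\mathrm{MC}(Y)=p_*\lambda_{-L}(\Omega_Y)$.

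Embed $X$ in a representation $\mathbb V$ without zero weights, and put
$$\gamma(Y/X)=\mathrm{MC}(Y)|_0\big/\lambda_{-1}(\mathbb V^*).$$
This is additive. By the localization theorem it equals $\gamma(Y)$ when $Y$ is smooth and proper over $X$.

Such $Y$ generate the Grothendieck group of $T$-varieties over $X$, by equivariant compactification, equivariant resolution and induction on dimension. Hence the definition is independent of the embedding. Properties 2 and 3 hold on these generators, and so in general.

For property 4, use Sumihiro's theorem to stratify $Y$ into smooth irreducible invariant affine pieces. On such a piece the sections of an equivariant vector bundle are spanned by eigensections. Some of these form a basis over a dense invariant open subset. By Noetherian induction, the bundle is piecewise a product with a representation of $T$. Its frame bundle is then piecewise a product too.

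By properties 1 and 3 we may thus assume $Y=X=\mathrm{pt}$. The torus acts trivially on the Hodge cohomology of a smooth projective variety. So $\gamma(-/\mathrm{pt})$ is the ordinary Hirzebruch genus $\chi_{-L}$, independent of the action. It takes the stated values on $\mathbb A^p$ and $G_d$. ∎

By [LP], the ring $\mathbb C[X_d]$ is generated by the traces of nonempty cycles in the $B_k$ and by the functions $J_j\,p(B)\,I_i$, where $p$ is a path. The traces have nonzero weight. The other generators have weight $w_i+\deg p-u_j+\mathbf 1$, which is nonzero by nonresonance. So $X_d$ and $X_d^0$ are admissible.

**For the rest of §3 and in §4 we set $L=\kappa^{-1}$.** For $\Gamma=0$ the definitions give
$$\sum_{|h|=n}\mathsf k(h)=\nu^{2n^2+(r_0+r_1)n}\,\gamma(\mathcal M_n^+).\tag{6}$$

**Lemma 3.2.** *Each $\mathsf w(h)$ is regular at the generic point of $\sigma=0$. For $\Gamma=\Lambda$, the genus $\gamma(\mathcal M_d^+)$ lies in $\mathbb Q(\kappa)$, is regular at $\kappa=1$, and satisfies*
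$$\gamma(\mathcal M_d^+)|_{\kappa=1}=\sum_{h\mapsto d}(-1)^{r|h|}\,\mathsf w(h)|_{\sigma=0}.$$

*Proof.* Split $\mathsf T=\mathsf T^0\oplus\mathsf T'$, where $\mathsf T^0$ collects the weights in $\kappa^{\mathbb Z}$. Then $\mathsf T^0$ is the restriction of $T\mathcal M_d^+$ to $N_h$. Thus $\gamma(\mathcal M_d^+)\in\mathbb Q(\kappa)$.

With $\xi$ running over equivariant Chern roots, put
$$\omega=\prod_{\xi\in TN_h}(\xi+\sigma)\prod_{\xi\in(\mathsf T^0)^{\rm mov}}(1+\sigma/\xi)\ \in H^*(N_h,\mathbb Q)[\sigma^{\pm1}].$$
This class is homogeneous of degree $\dim N_h$, so it contains no negative powers of $\sigma$. Its integral is a rational number. By definition,
$$\mathsf w(h)=(-1)^{\operatorname{rk}\mathsf T}\int_{N_h}\omega\prod_{\xi\in\mathsf T'}(1+\sigma/\xi).$$
No weight of $\mathsf T'$ is a multiple of $\sigma$, so the last product is regular and equals $1$ at $\sigma=0$. Also $\operatorname{rk}\mathsf T\equiv r|h|\pmod 2$. Hence $\mathsf w(h)|_{\sigma=0}=(-1)^{r|h|}\int\omega$.

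Now put $\kappa=e^\sigma$ and $\operatorname{td}(z)=z/(1-e^{-z})$. By Hirzebruch–Riemann–Roch, the contribution of $N_h$ to $\gamma(\mathcal M_d^+)$ is
$$\int_{N_h}\omega\prod_{\xi\in\mathsf T^0}\frac{\operatorname{td}(\xi)}{\operatorname{td}(\xi+\sigma)}.$$
The product is a power series in $\sigma$ with constant term $1$. So this contribution is regular at $\sigma=0$, with value $\int\omega$. ∎

## 4. Proof of Theorem 3(ii) and (iii)

### 4.1 A wall-crossing identity

Put
$$\alpha(d)=\sum_id_{w_i},\qquad\beta(d)=\sum_jd_{u_j},\qquad (d,d')=\sum_vd_vd'_v-\sum_{v,k}d_vd'_{v+e_k}.$$
On formal sums of symbols $y^d$, define the associative product
$$y^{d'}*y^{d''}=L^{-(d'',d')}\,y^{d'+d''}.$$
By a *linear form* we mean $g(d)=\sum_v g_vd_v$ with finitely many nonzero $g_v\in\mathbb Z$. It defines an automorphism $\tau_g(y^d)=L^{g(d)}y^d$. Let
$$\mathcal G^\pm=\sum_d\gamma(\mathcal M_d^\pm)\,y^d,\qquad \mathcal S=\sum_d\rho_d\,y^d,\qquad\rho_d=\frac{\gamma(R_d/X_d^0)}{[G_d]}.$$
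The series $\mathcal S$ has constant term $1$ and does not depend on $\phi$.

**Proposition 4.1.** $\ \mathcal G^+*\tau_\beta\mathcal S=\tau_\alpha\mathcal S*\mathcal G^-$.

*Proof.* We first check that for $d=d'+d''$ the direct sum map
$$X_{d'}\times X^0_{d''}\longrightarrow X_d\tag{7}$$
is finite. Suppose all generating invariants vanish on a direct sum. Then every nonempty cycle acts nilpotently, since all its powers have trace zero. So its trace vanishes on each summand. The invariants $J_jp(B)I_i$ of the framed summand vanish as well. Thus the preimage of the origin is the origin. The map respects the gradings by polynomial degree, so it is finite by the graded Nakayama lemma.

We now compute $\gamma(\tilde R_d/X_d)/[G_d]$ in two ways.

First stratify $\tilde R_d$ by the dimension vector $d'$ of the subrepresentation $V'$ generated by the $I_i$. Each stratum maps to the Grassmannian of graded subspaces, on which $T$ acts trivially. The Schubert cells $O$ of this Grassmannian satisfy
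$$\sum_OL^{\dim O}=\frac{[G_d]}{[G_{d'}][G_{d''}]}\,L^{-\sum_vd'_vd''_v}.$$
A section $O\to G_d$ identifies the part of the stratum over $O$, equivariantly, with
$$O\times\tilde R_{d'}^+\times R_{d''}\times\mathbb A^p,\qquad p=\sum_{v,k}d''_vd'_{v+e_k}+\beta(d'').$$
The last factor records the off-diagonal blocks of $B$ and the restriction of $J$ to a complement of $V'$.

The generating invariants do not depend on the first or last factor. So the map to $X_d$ factors through (7), and Lemma 3.1 gives
$$\frac{\gamma(\tilde R_d/X_d)}{[G_d]}=\sum_{d'+d''=d}L^{\beta(d'')-(d'',d')}\,\gamma(\mathcal M^+_{d'})\,\rho_{d''}.$$

Next stratify by the dimension vector $d'$ of the largest subrepresentation $V'$ killed by all $J_j$. The pieces are now $O\times R_{d'}\times\tilde R^-_{d''}\times\mathbb A^p$. The last factor records the off-diagonal blocks of $B$ and the components of $I$ in $V'$, so $\alpha(d')$ replaces $\beta(d'')$ in $p$. The same argument gives
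$$\frac{\gamma(\tilde R_d/X_d)}{[G_d]}=\sum_{d'+d''=d}L^{\alpha(d')-(d'',d')}\,\rho_{d'}\,\gamma(\mathcal M^-_{d''}).$$
Comparing the two expressions proves the proposition. ∎

### 4.2 Proof of (iii)

Take $\Gamma=0$. Then $(n,n')=-2nn'$, so $y^n\mapsto L^{-n^2}z^n$ is a ring homomorphism to ordinary power series. Let $S(z)$ be the image of $\mathcal S$.

Substitute $z=\nu^{r_0+r_1}q$ and note that $L=\nu^{-2}$. By (6) and (3), Proposition 4.1 becomes
$$K_\phi(q)\,S(\nu^rq)=S(\nu^{-r}q)\,K_{\phi^\dagger}(q).$$
For $\phi=(0\to A)$ we have $K_{\phi^\dagger}=1$, so $K_A(q)=S(\nu^{-1}q)/S(\nu q)$. The product in (iii) therefore telescopes to $S(\nu^{-r}q)/S(\nu^rq)$. ∎

### 4.3 Proof of (ii)

Take $\Gamma=\Lambda$. For a linear form $g$ write $Z^g=\prod_vZ_v^{g_v}$. Put
$$\langle d',d\rangle=(d',d)-(d,d')=\sum_{v,k}d_v\,(d'_{v+e_k}-d'_{v-e_k}).$$
By the definition of $\hat y$,
$$\hat y^d=y^dZ^{\langle\cdot,d\rangle}.\tag{8}$$

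Let $\mathcal O$ be the subring of series whose coefficients lie in $\mathbb Q(\kappa)$ and are regular at $\kappa=1$. Evaluation at $\kappa=1$ is a homomorphism $\operatorname{ev}$ from $\mathcal O$ to commutative series, and $\operatorname{ev}\circ\tau_g=\operatorname{ev}$. By Lemma 3.2 and (3), both $\mathcal G^\pm$ lie in $\mathcal O$, with
$$\operatorname{ev}\mathcal G^+=Z^{\rm vir}_\phi,\qquad\operatorname{ev}\mathcal G^-=Z^{\rm vir}_{\phi^\dagger}\big|_{y_v\mapsto y_{-v}}.$$

Put $\mathcal C_g=\tau_g\mathcal S*\mathcal S^{-1}$. We claim that $\mathcal C_g\in\mathcal O$ and $\operatorname{ev}\mathcal C_g=Z^g$.

For $g(d)=d_v$, apply Proposition 4.1 to the presentation $0\to P_v$. It gives $\mathcal C_g=\mathcal G^+$, which evaluates to $Z_v$ by (R1). The general case follows from
$$\mathcal C_{g+g'}=\tau_g(\mathcal C_{g'})*\mathcal C_g,\qquad\mathcal C_{-g}=\tau_{-g}(\mathcal C_g^{-1}).$$

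Since $y^{d'}*y^d=L^{\langle d',d\rangle}\,y^d*y^{d'}$, Proposition 4.1 gives
$$\mathcal G^+=\sum_d\gamma(\mathcal M_d^-)\ \tau_\alpha\mathcal S*y^d*(\tau_\beta\mathcal S)^{-1}=\sum_d\gamma(\mathcal M_d^-)\ y^d*\tau_\beta\,\mathcal C_{\alpha-\beta+\langle\cdot,d\rangle}.$$
Each coefficient on the right is a finite sum. Applying $\operatorname{ev}$ and using (8) gives
$$Z_\phi^{\rm vir}=Z^{\alpha-\beta}\sum_d\gamma(\mathcal M_d^-)|_{\kappa=1}\ \hat y^d,$$
which is (ii). ∎

## 5. Proof of Theorem 3(i)

In each total degree, both sides of (i) involve only finitely many variables. It therefore suffices to prove (i) with the variables indexed by $\Gamma=\Lambda/\ell\Lambda$, for all $\ell\ge3$. Nonresonance is not assumed here.

Finite-dimensional $\Gamma$-graded $A$-modules are the representations of the Jacobi algebra of a finite quiver. The quiver has vertex set $\Gamma$ and arrows $x_k:v\to v+e_k$. The potential is the sum over all vertices of $x_1x_2x_3-x_1x_3x_2$.

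Let $\mathfrak M=\bigsqcup_d\mathfrak M_d$ be the stack of these modules, and let $\mathcal H$ be its completed motivic Hall algebra. In a product $\xi*\xi'$ the first factor describes the submodule and the second the quotient. Here $L$ denotes the class of the affine line, and $\tau_g$ multiplies degree $d$ by $L^{g(d)}$. Let $\mathcal U=[\mathfrak M\to\mathfrak M]$ and $\epsilon=\log\mathcal U$.

An element is *regular* if in each degree it is a combination of classes $[Y\to\mathfrak M]$ with $Y$ a variety. Nonzero integers, $L$ and the classes of projective spaces may be inverted in the coefficients. We use the following results of Joyce and Bridgeland [Jo], [Br, §5 and Theorem 11.1].

**(H1)** The regular elements form a subalgebra, which is commutative modulo $L-1$.

**(H2)** The map $\mathcal I[Y\to\mathfrak M_d]=\chi_{\rm top}(Y)\,y^d$ is a ring homomorphism on this subalgebra. It takes $(\xi*\xi'-\xi'*\xi)/(L-1)$ to $\{\mathcal I\xi,\mathcal I\xi'\}$, where $\{y^d,y^{d'}\}=\langle d,d'\rangle\,y^{d+d'}$.

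**(H3)** The element $(L-1)\epsilon$ is regular.

Let $\mathcal Q$ be the class of the Quot schemes of finite-length $\Gamma$-graded quotients of $F$, mapped to $\mathfrak M$ by taking the quotient module. Define $\mathcal Q^\dagger$ in the same way for $F^\dagger$, but map a quotient to its graded dual. Both elements are regular. The $T$-fixed loci of these Quot schemes consist of the $\mathbb Z^3$-graded quotients, so
$$\mathcal I\mathcal Q=Z_\phi,\qquad\mathcal I\mathcal Q^\dagger=Z_{\phi^\dagger}\big|_{y_v\mapsto y_{-v}}.$$

Factoring a homomorphism through its image shows that $\mathcal Q*\mathcal U$ is the class of the stack of pairs $(V,\,F\to V)$. Similarly, $\mathcal U*\mathcal Q^\dagger$ is the class of the stack of pairs $(V,\,F^\dagger\to V^*)$.

The space $\operatorname{Hom}(F,V)$ is the kernel of the map $\bigoplus_i V_{w_i}\to\bigoplus_j V_{u_j}$ induced by $\phi$. The space $\operatorname{Hom}(F^\dagger,V^*)$ is the kernel of its transpose. Over each stratum of $\mathfrak M_d$ where this map has constant rank, the two kernels are vector bundles whose ranks differ by $\alpha(d)-\beta(d)$. Hence $\mathcal Q*\mathcal U=\tau_{\alpha-\beta}(\mathcal U*\mathcal Q^\dagger)$, that is,
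$$\mathcal Q=\tau_{\alpha-\beta}\,\mathcal U*\tau_{\alpha-\beta}\mathcal Q^\dagger*\mathcal U^{-1}.\tag{9}$$

For a linear form $g$ we have $\tau_g\mathcal U*\xi*\mathcal U^{-1}=\exp(D_g)\,\xi$, where
$$D_g\xi=(\tau_g\epsilon-\epsilon)*\xi+(\epsilon*\xi-\xi*\epsilon).$$
Put $H=\mathcal I\big((L-1)\epsilon\big)$ and $\partial_gy^d=g(d)y^d$. By (H1)–(H3), the operator $D_g$ preserves regular elements, and $\mathcal I\circ D_g=\Delta_g\circ\mathcal I$ with
$$\Delta_g\,p=(\partial_gH)\,p+\{H,p\}.$$
Put $E_g=\exp\Delta_g$. Since $\mathcal I\circ\tau_g=\mathcal I$, equation (9) gives
$$\mathcal I\mathcal Q=E_{\alpha-\beta}(\mathcal I\mathcal Q^\dagger).\tag{10}$$

It remains to identify $E_g$. The Leibniz rule $\Delta_{g+g'}(pp')=(\Delta_gp)\,p'+p\,\Delta_{g'}p'$ gives $E_{g+g'}(1)=E_g(1)E_{g'}(1)$. For $g(d)=d_v$, equation (10) applied to $0\to P_v$ gives $E_g(1)=Z_v$. Therefore $E_g(1)=Z^g$ for every $g$.

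Finally, $\Delta_g(y^dp)=y^d\Delta_{g+\langle\cdot,d\rangle}\,p$. By (8),
$$E_g(y^d)=y^dZ^{g+\langle\cdot,d\rangle}=Z^g\,\hat y^d.$$
Substituting this into (10) proves (i). ∎

## 6. Proofs of Theorems 1 and 2

### 6.1 Modules with one relation

Let $\mu_1,\dots,\mu_{r+1}\in\mathbb N^3$, each with at least one zero coordinate, and put $w_i=u-\mu_i$. Consider
$$\phi=(x^{\mu_i})_i:P_u\longrightarrow\bigoplus_{i=1}^{r+1}P_{w_i}.\tag{11}$$
This presentation is nonresonant, and $F^\dagger=P_{-u}/(x^{\mu_1},\dots,x^{\mu_{r+1}})$.

For $\phi^\dagger$, the nonempty schemes $C_h$ are reduced points. They are indexed by the plane partitions $\pi$ based at $0$ that contain no $\mu_i$, with $Q=t^{-u}Q_\pi$. Formula (4) gives
$$\mathsf V=\mathsf V_\pi+\sum_{v\in\pi}\sum_{i=1}^{r+1}\big(\kappa^{-1}t^{\mu_i-v}-t^{v-\mu_i}\big).$$

No monomial in the double sum is a power of $\kappa$. Indeed, suppose $v=\mu_i+p\mathbf 1$ with $v\in\pi$. Then $p\ge0$, because $\mu_i$ has a zero coordinate. This forces $\mu_i\in\pi$, a contradiction.

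So $\mathsf V^{\rm fix}=0$, and Lemma 2.1 and (R1) give
$$\mathsf k(h)=\hat a(\mathsf V_\pi)\prod_{v\in\pi}\prod_{i=1}^{r+1}\frac{[t^{\mu_i-v}]}{[\kappa\,t^{v-\mu_i}]},\qquad\mathsf w(h)|_{\sigma=0}=(-1)^{|\pi|}(-1)^{(r+1)|\pi|}=(-1)^{r|\pi|}.\tag{12}$$
Thus $Z^{\rm vir}_{\phi^\dagger}=Z_{\phi^\dagger}$. Parts (i) and (ii) of Theorem 3 now give, in every rank $r$,
$$Z_\phi=Z^{\rm vir}_\phi=\frac{\prod_iZ_{w_i}}{Z_u}\sum_{\pi:\ \mu_i\notin\pi\ \forall i}\ \prod_{v\in\pi}\hat y_{u-v}.\tag{13}$$

### 6.2 Double boxes

Take $r=2$, $u=(a,b,c)$ and $(\mu_1,\mu_2,\mu_3)=(ae_1,be_2,ce_3)$ in (11). The condition on $\pi$ becomes $\pi\subseteq\mathbb B$, and $F$ is the reflexive module of [GKY]. The next lemma is due to them. We include a proof that matches the definitions of [BY].

**Lemma 6.1.** *The scheme $C_h$ is nonempty exactly when $h=h_\eta$ for some double-box configuration $\eta$. This $\eta$ is unique, and $C_h\cong(\mathbb P^1)^{m(\eta)}$.*

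*Proof.* Let $\mathbb C^2$ be spanned by $p_1,p_2,p_3$ with $p_1+p_2+p_3=0$. Then $F_v$ is the span of those $p_k$ with $w_k\le v$, and the multiplication maps are inclusions. In particular $F_v=\mathbb C^2$ exactly when $v\ge u$.

A point of $C_h$ is a family of subspaces $F'_v\subseteq F_v$ of codimension $h(v)$, with $F'_v\subseteq F'_{v+e_k}$. Each $F_v'$ is determined by $h$, except that it is a variable line when $v\ge u$ and $h(v)=1$. Apart from vacuous and impossible conditions, each inclusion either equates two variable lines at adjacent boxes or equates a variable line with some $\mathbb Cp_k$.

So $C_h$ is, as a scheme, empty or a product of projective lines. There is one factor for each face-connected component of variable lines that is not pinned to any $\mathbb Cp_k$.

If $C_h$ is nonempty, it has points at which every variable line is one of the $\mathbb Cp_k$. These points correspond bijectively to the triples of §1.1 with $h_\eta=h$, by
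$$\eta_k=\{v\ge w_k:\ p_k\notin F'_v\},\qquad F'_v=\operatorname{span}\{p_k:\ v\ge w_k,\ v\notin\eta_k\}.$$
Two triples have the same multiset of boxes exactly when they have the same $h$. The moveable boxes are exactly those in the unpinned components. ∎

We write $\mathsf w(\eta)=\mathsf w(h_\eta)$ and $\mathsf k(\eta)=\mathsf k(h_\eta)$. These weights are given by (5), since $C_{h_\eta}$ is smooth.

**Proof of Theorem 1.** By Lemmas 2.1 and 6.1, and since $r=2$ is even,
$$Z_\phi=\sum_\eta2^{m(\eta)}y^{h_\eta},\qquad Z^{\rm vir}_\phi=\sum_\eta\mathrm{DT}(\eta)\,y^{h_\eta}.$$
The theorem is now (13). ∎

Conjecture C of [GKY] also asserts that the series is $M(q)^2$ for a locally free module of rank 2. This is Theorem 3(ii) with $r_0=2$ and $r_1=0$.

**Proof of Theorem 2.** By Theorem 3(iii),
$$K_\phi(q)=K_A(-\kappa^{1/2}q)\,K_A(-\kappa^{-1/2}q)\,K_{\phi^\dagger}(q).$$
By (12), the last factor is the finite sum in Theorem 2. The first two factors multiply to the stated exponential, by (R2) and the identity
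$$\frac{\kappa^{1/2}q}{(1-\kappa q)(1-q)}+\frac{\kappa^{-1/2}q}{(1-q)(1-\kappa^{-1}q)}=\frac{(\kappa^{1/2}+\kappa^{-1/2})\,q}{(1-\kappa q)(1-\kappa^{-1}q)}.\qquad\blacksquare$$
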